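# Stability and deconfinement of quarkonium in a thermal BIon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal BIon is a pair of hot brane stacks joined by a wormhole that carries string flux, and it has been proposed as a model of quarkonium. We determine which of these wormholes are stable against arbitrary small changes of shape and string flux, at leading order in the blackfold expansion and at every temperature. For D3 and D4 branes the number of negative modes of the free energy is zero, one or infinite, and we give the exact criterion for each case. In the D3 system, part of the branch previously expected to be stable is destroyed by flux clumping at the throat. We prove that each separation admits at most one stable D3 wormhole and that none survives above a sharp critical temperature. On the stable branch the potential is concave and grows linearly, the entropy increases with temperature, and the entropic force is repulsive. The deconfinement length decreases strictly with temperature, and we obtain its low-temperature limit in closed form.

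## I. Introduction

A heavy quark and antiquark are bound by a flux tube at low temperature and separate when the medium is hot enough. Kharzeev [1] attributed this to the growth of the entropy $S$ with the distance $\Delta$, which produces a repulsive entropic force $T\,\partial S/\partial\Delta$. Such growth was then found in holographic models [2,3]. Sepehri, Pincak, Hnatič, Rahaman and Pradhan [4] proposed to describe the pair by a thermal BIon. They argued that its wormholes give a confining potential, and that an entropy growing with temperature leads to deconfinement. Their formulas are approximate, their critical temperature is an input, and they do not examine the stability of the wormhole.

The BIon was found by Callan and Maldacena and by Gibbons [5], and its fluctuations at zero temperature were studied in [6]. Grignani, Harmark, Marini, Obers and Orselli [7] constructed the thermal solution by the blackfold method [8]. Niarchos and Siampos [9] obtained its M2–M5 analogue.

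The closest earlier work is [10]. There the spherical D3 solutions are compared numerically. A thin-throat branch is found between two separations $\Delta_{\min}$ and $\Delta_{\max}$, up to a reduced temperature $\bar T\simeq0.8$. A heuristic potential for the throat radius is used to suggest that this branch is stable and that the other two are unstable. Independently, Gubser [11], Ross and Wiseman [12] and Friess and Gubser [13] studied when charge dissolved in a *flat, uniform* black brane tends to clump. Their criterion alone cannot establish the stability of a wormhole, where the flux couples to bending.

We solve this coupled problem for all spherical harmonics. The key step is an identity that writes the second variation of the free energy as a sum of squares. We confirm the picture of [10] for spherical perturbations and show that it fails for general ones. We then prove the confinement, entropy growth and deconfinement proposed in [4] for the stable wormholes. We use only the standard thermal BIon of [7], without the Lie-$N$-algebra extension of [4]. The quark and antiquark are the two ends of the string bundle, so their distance is the brane separation $\Delta$.

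Section II classifies the stable wormholes. Section III derives their phase diagram, potential and entropy. Section IV contains the summary and conclusion.

We consider $N$ D$p$-branes with $k$ strings, where $p=3$ or $4$, and put $m=p-1$ and $n=7-p$. Energy densities are measured in units of $NT_{Dp}$. We set $\kappa=kT_{F1}/(\Omega_mNT_{Dp})=1$, where $\Omega_m$ is the volume of the unit $m$-sphere. Lengths are then in units of $\kappa^{1/m}$ and forces in units of $kT_{F1}$.

## II. Stability of quarkonium in the BIonic system

In this section we first recall the wormhole and derive a chain of inequalities that it satisfies. We then use these to fix the sign of the second variation.

*The background.* Let $\mathbf D$ be the string flux density on the brane, $D=|\mathbf D|$ and $q=\sqrt{1+D^2}$. Write $v=\tanh\alpha$, where $\alpha$ is the charge parameter of the black brane, and $x=1-v^2$. The free energy density $g$ and the entropy density $\mathfrak s$ of the F1–D$p$ bound state are given by [7,13]

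$$
v\,x^{n/2-1}=q\,t,\qquad g=q\,\frac{1+(n-1)v^2}{nv},\qquad T\mathfrak s=\frac{qx}{v}. \tag{1}
$$

Here $t=2\bar T^4/(3\sqrt3)$ for D3 and $t=\bar T^3/2$ for D4, and $\bar T\in(0,1)$ is the temperature divided by the maximal temperature of the flat brane. As in [10], we take the branch connected to extremality, $(n-1)v^2>1$. On it $v$ decreases with $q$, and $\partial g/\partial q=v$.

At leading order, a static brane $\Sigma$ in hot flat space has free energy

$$
\mathcal F=\frac1{\Omega_m}\int_\Sigma g(D,T)\,d\mathrm{vol},\qquad \operatorname{div}\mathbf D=0. \tag{2}
$$

We call a critical point of (2) *stable* if its second variation is nonnegative for all smooth, compactly supported perturbations of $\Sigma$ and $\mathbf D$. Its *index* is the largest dimension of a space of such perturbations on which the second variation is negative definite.

Define $P=Dg_D/g$, $r=1-P$ and $\nu=Dg_{DD}/g_D$, where subscripts $D$ denote derivatives. Since $g_D=vD/q$, Eq. (1) gives

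$$
P=\frac{nv^2}{1+(n-1)v^2}\,\frac{D^2}{q^2},\qquad 1-\nu=\frac{(n-2)v^2}{(n-1)v^2-1}\,\frac{D^2}{q^2}. \tag{3}
$$

Thus $0<P<D^2/q^2<1-\nu$, so that $0<r<1$ and $\nu<r$. The condition $\nu>0$ is the flat-brane stability condition, Eq. (12) of [13].

For a spherical configuration with radial coordinate $\sigma$ we have $D=\sigma^{-m}$. The free energy per unit length is $\Phi=\sigma^mg$. With a dot denoting $d/d\ln\sigma$,

$$
\dot\Phi=mr\Phi,\qquad \dot r=mP(r+\nu),\qquad \dot g_D=-m\nu g_D,\qquad \Phi P=g_D. \tag{4}
$$

Let $s$ be the arclength of the profile $(\sigma,z)$, measured from the throat $\sigma=\sigma_0$, and let a prime denote $d/ds$. The wormholes of [7] are the solutions of

$$
\sigma'=\sin\psi,\qquad z'=\cos\psi=\frac c\Phi,\qquad \psi'=\frac{mr\cos\psi}{\sigma},\qquad c=\Phi(\sigma_0). \tag{5}
$$

In what follows, "wormhole" always means a member of this family, and a subscript $0$ denotes a value at the throat. The separation of the branes is

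$$
\Delta=2\int_{\sigma_0}^\infty\frac{c\,d\sigma}{\sqrt{\Phi^2-c^2}}. \tag{6}
$$

Both factors of $1-\nu$ in (3) decrease with $\sigma$, so $\nu$ increases from $-\infty$ to $1$. By (1) and (3), it vanishes when $x^{n-1}=(n-2)t^2$. This happens at the radius $\sigma_c$ given by

$$
\sigma_c^{2m}=\frac{y}{(n-1)(1-y)},\qquad x(\sigma_c)=\frac{n-2}{n-1}\,y,\qquad y\equiv\bar T^{2n/(n-1)}. \tag{7}
$$

The same equations give

$$
\Phi^2(1-\nu)=\frac{n-2}{n^2}\,\frac{(W+2)^2}{W},\qquad W=(n-1)v^2-1. \tag{8}
$$

Now $W$ increases with $\sigma$ and lies in $(0,2)$, where $(W+2)^2/W$ is decreasing. If $\sigma_0\ge\sigma_c$, it follows that $\Phi^2(1-\nu)\le c^2(1-\nu_0)\le c^2$. Hence, along the whole wormhole,

$$
0\le\sin^2\psi\le\nu<r<1\qquad(\sigma_0\ge\sigma_c). \tag{9}
$$

*The second variation.* The principal curvatures for the normal $\cos\psi\,\mathbf e_\sigma-\sin\psi\,\mathbf e_z$ are $K_2=\cos\psi/\sigma$ along the sphere and $K_1=-mrK_2$ along the profile. We displace the brane by $\varphi$ along this normal. Tangential displacements are reparametrizations.

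We describe the perturbed flux, as a vector density on the unperturbed brane, by $D[(1+b)\mathbf e_s+\mathbf w]$, with $\mathbf w$ tangent to the spheres. The constraint in (2) is then exactly linear:

$$
b'+\nabla\!\cdot\mathbf w=0,
$$

where $\nabla$ acts on the sphere of radius $\sigma$. In particular, $b$ has zero mean on every sphere.

Let $\rho$ be the ratio of the new volume element to the old one. Let $\Lambda$ be the length of $(1+b)\mathbf e_s+\mathbf w$ in the new metric. To second order,

$$
\begin{aligned}
\rho&=(1+K_1\varphi)(1+K_2\varphi)^m+\tfrac12\left(\varphi'^2+|\nabla\varphi|^2\right),\\
\Lambda&=(1+b)(1+K_1\varphi)+\tfrac12\left(\varphi'^2+|\mathbf w|^2\right).
\end{aligned} \tag{10}
$$

The integrand of (2) becomes

$$
\rho\, g(D\Lambda/\rho)=g\left[1+r(\rho-1)+P(\Lambda-1)+\tfrac12P\nu(\Lambda-\rho)^2+\dots\right].
$$

The linear terms integrate to zero, and the second variation is

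$$
\begin{aligned}
Q=\frac1{\Omega_m}\int g\Big[&\varphi'^2+r|\nabla\varphi|^2+mrK_2\big(2K_1+(m-1)K_2\big)\varphi^2\\
&+P\big(|\mathbf w|^2+2K_1b\varphi\big)+P\nu\,(b-mK_2\varphi)^2\Big]d\mathrm{vol}.
\end{aligned} \tag{11}
$$

A displacement $Y$ in the remaining transverse directions only adds $g(|Y'|^2+r|\nabla Y|^2)\ge0$ to the integrand. The divergence-free part of $\mathbf w$ also decouples and contributes positively. We omit both.

Expand in spherical harmonics of degree $\ell$, whose eigenvalue is $\ell\lambda$ with $\lambda=\ell+m-1$. For $\ell\ge1$ the constraint fixes the gradient part of $\mathbf w$, and each harmonic contributes

$$
\begin{aligned}
Q_\ell=\int\Phi\Big\{&\varphi'^2+\frac{P\sigma^2}{\ell\lambda}b'^2+P\nu b^2-2mP(r+\nu)\cos\psi\,\frac{b\varphi}{\sigma}\\
&+\Big[r\ell\lambda+\big(mr(m-1-2mr)+m^2P\nu\big)\cos^2\psi\Big]\frac{\varphi^2}{\sigma^2}\Big\}ds.
\end{aligned} \tag{12}
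$$

For $\ell=0$ the terms containing $b$ are absent. The coefficient of $b'^2$ decreases with $\ell$, so positivity for one harmonic does not imply positivity for the higher ones.

*Nonspherical modes.* We complete squares in the manner of Jacobi and Hardy. For any function $A(\sigma)$, integration by parts using (4) and (5) gives

$$
\int\Phi\varphi'^2ds=\int\Phi\Big\{\Big(\varphi'+\frac{A\sin\psi}{\sigma}\varphi\Big)^2+\big[mrA+(\dot A-A-A^2)\sin^2\psi\big]\frac{\varphi^2}{\sigma^2}\Big\}ds, \tag{13}
$$

$$
\int\Phi P\sigma^2b'^2ds=\int\Phi P\Big\{(\sigma b'+\ell b\sin\psi)^2+\ell\big[mr\cos^2\psi+(1-\ell-m\nu)\sin^2\psi\big]b^2\Big\}ds. \tag{14}
$$

Choose $A=mr+\ell-1$, so that $\dot A=m^2P(r+\nu)$, and substitute in (12). Apart from the two squares, the coefficient of $\Phi\varphi^2/\sigma^2$ becomes

$$
m^2P(r+\nu)+(\ell-1)\big[(\ell+2mr)(r-\sin^2\psi)+2mrP\big],
$$

and the coefficient of $\Phi b^2$ becomes

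$$
\frac P\lambda\big[m(r+\nu)\cos^2\psi+(\ell-1)(\nu-\sin^2\psi)\big].
$$

Combining these with the cross term in (12), we obtain

$$
\boxed{\begin{aligned}
Q_\ell=\int\Phi\Big\{&\Big(\varphi'+\frac{A\sin\psi}{\sigma}\varphi\Big)^2+\frac{P}{\ell\lambda}(\sigma b'+\ell b\sin\psi)^2\\
&+\frac{mP(r+\nu)}{\lambda}\Big(b\cos\psi-\frac{\lambda\varphi}{\sigma}\Big)^2+(\ell-1)\frac P\lambda(\nu-\sin^2\psi)\,b^2\\
&+(\ell-1)\big[(\ell+2mr)(r-\sin^2\psi)+mP(r-\nu)\big]\frac{\varphi^2}{\sigma^2}\Big\}ds.
\end{aligned}} \tag{15}
$$

As a check, a translation parallel to the branes has $\ell=1$, $\varphi=\cos\psi$ and $b=m/\sigma$, and it makes every term vanish.

If $\sigma_0\ge\sigma_c$, every coefficient in (15) is nonnegative by (9). Hence $Q_\ell\ge0$ for all $\ell\ge1$.

If $\sigma_0<\sigma_c$, take $\varphi=0$ and a fixed nonzero $b$ supported where $\nu<0$. By (12), $Q_\ell\to\int\Phi P\nu b^2ds<0$ as $\ell\to\infty$. Every sufficiently high harmonic therefore has a negative mode.

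*Spherical modes.* Here we use the Jacobi-field argument familiar from catenoids [14]. Translation in $z$ gives the Jacobi field $\sin\psi$, whose only zero is a simple one at the throat. If $\varphi(0)=0$, then

$$
Q_0=\int\Phi\sin^2\psi\,\big[(\varphi/\sin\psi)'\big]^2ds\ge0 .
$$

So $Q_0$ has index at most one.

Varying $\sigma_0$, with the throat held at $z=0$, gives an even Jacobi field $\varphi_e$ with $\varphi_e(0)=1$. For $s>0$ we have $\varphi_e/\sin\psi=-\partial z/\partial\sigma_0|_\sigma$. The Wronskian is

$$
\Phi\sin^2\psi\,(\varphi_e/\sin\psi)'=-c\,\psi'(0)<0 .
$$

The ratio therefore decreases strictly from $+\infty$ to $-\frac12\partial\Delta/\partial\sigma_0$.

If $\partial\Delta/\partial\sigma_0\le0$, then $\varphi_e>0$ everywhere and $Q_0=\int\Phi\varphi_e^2[(\varphi/\varphi_e)']^2ds\ge0$. Otherwise $\varphi_e$ has two zeros, and Jacobi's conjugate-point criterion gives a negative mode. We have proved the following.

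**Result 1.** *For the D3 and D4 thermal BIons, at every temperature $0<\bar T<1$, the index of the wormhole is*

$$
\text{index}=\begin{cases}
0,&\sigma_0\ge\sigma_c\ \text{ and }\ \partial\Delta/\partial\sigma_0\le0,\\
1,&\sigma_0\ge\sigma_c\ \text{ and }\ \partial\Delta/\partial\sigma_0>0,\\
\infty,&\sigma_0<\sigma_c,
\end{cases}
$$

*with $\sigma_c$ given by (7). Among spherical perturbations alone, the wormhole is stable exactly when $\partial\Delta/\partial\sigma_0\le0$.*

Thus the coupling to bending never triggers a nonspherical instability before the throat itself reaches the clumping threshold. The D4 functional also describes the M2–M5 wormholes of [9] on the branch connected to extremality. Result 1 holds for them under perturbations that are constant along the intersection.

## III. Potential, entropy and deconfinement of thermal quarkonium

So far we have a stability criterion for a given throat. In this section we convert it into statements about the separation and the temperature. We treat the D3 system, $m=2$ and $n=4$, and work in the region $\sigma\ge\sigma_0\ge\sigma_c$ unless stated otherwise.

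Introduce

$$
\omega=\frac{3x}{2-3x},\quad \delta=\frac{\omega P^2}{r},\quad \zeta=4P-\delta,\quad \eta=P(2+\omega+\omega^2),\quad L=\eta+8r+\zeta. \tag{16}
$$

Equations (1) and (3) give $r-\nu=P\omega/2$ and $\dot x=-2x(1-\nu)$. Together with (4), these imply

$$
\dot r=r\zeta,\qquad \dot\omega=-P\omega(1+\omega)(2+\omega),\qquad \dot\delta=-L\delta,\qquad \dot\zeta=L\delta-4r\zeta. \tag{17}
$$

Since $\delta=2P(1-\nu/r)$ and $\nu\ge0$, we also have

$$
0<\delta\le2P\le\min(\zeta,\eta). \tag{18}
$$

In particular $r$ increases with $\sigma$, while $P$, $\omega$ and $\eta$ decrease.

*The slope of the separation.* Put $\sigma=\sigma_0\tau$ in (6) and differentiate at fixed $\tau$. With $\Pi=P\Phi^2=1-3x/4$, we find

$$
\frac{\partial\ln\Delta}{\partial\ln\sigma_0}=1-2\left\langle\frac{(r-r_0)\Phi^2}{\Phi^2-c^2}\right\rangle=1-2P_0+2\left\langle\frac{\Pi-\Pi_0}{\Phi^2-c^2}\right\rangle. \tag{19}
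$$

The average has weight $(\Phi^2-c^2)^{-1/2}d\tau$. The last average is positive, because $\Pi$ increases.

For an upper bound, note that $d\Phi^2/d\ln\sigma=4r\Phi^2$ and $\dot\Pi=\delta r\Phi^2$. By (17) and (18), the logarithmic derivatives of these two quantities are $4-\delta\ge2$ and $-(\eta+4r)\le-2$. Integrating from the throat,

$$
\Phi^2-c^2\ge2r_0c^2(\tau^2-1),\qquad \Pi-\Pi_0\le\tfrac12\delta_0r_0c^2(1-\tau^{-2}).
$$

The last ratio in (19) is therefore at most $P_0/(2\tau^2)$.

Moreover, $\Phi^2$ is concave in $\sigma^4$, since $4-\delta<4$. So the weight equals $(\tau^4-1)^{-1/2}$ times an increasing function. Chebyshev's integral inequality gives

$$
\langle\tau^{-2}\rangle\le\gamma\equiv\frac{\int_1^\infty\tau^{-2}(\tau^4-1)^{-1/2}d\tau}{\int_1^\infty(\tau^4-1)^{-1/2}d\tau}=\frac{8\pi^2}{\Gamma(1/4)^4}=0.4569\ldots
$$

We conclude that

$$
1-2P_0<\frac{\partial\ln\Delta}{\partial\ln\sigma_0}\le1-(2-\gamma)P_0. \tag{20}
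$$

At the clumping radius, Eqs. (3), (7) and (8) give

$$
P(\sigma_c)=\frac{2(1-y)}{2-y},\qquad c_s(T)\equiv\Phi(\sigma_c)=\frac{2-y}{2\sqrt{1-y}},\qquad y=\bar T^{8/3}. \tag{21}
$$

The function $c_s$ exceeds $1$ and increases with $T$. By (20), a stable wormhole has $P_0>1/2$. Since $P_0<1/(1+\sigma_0^4)$, $c^2=\Pi_0/P_0$ and $P_0\le P(\sigma_c)$, every stable wormhole satisfies

$$
\sigma_0<1,\qquad 1<c_s\le c<\sqrt2,\qquad y<\tfrac23. \tag{22}
$$

In the other direction, (20) shows that $\partial\Delta/\partial\sigma_0<0$ at $\sigma_0=\sigma_c$ whenever $y<(2-2\gamma)/(3-2\gamma)=0.520\ldots$. This includes all $\bar T\le0.78$, for which $y<0.516$.

*Uniqueness of the stable branch.* Regard $\sigma$ as a function of $\Phi$ and $T$. Let $\partial=\partial/\partial\ln\Phi$ and $H=\partial\sigma=\sigma/(2r)$. Equation (5) gives $dz=H\,d\psi$, and hence

$$
J_i\equiv(c\,\partial_c)^i\Delta=2\int_0^{\pi/2}(\partial^iH)\big|_{\Phi=c/\cos\psi}\,d\psi. \tag{23}
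$$

At large $\sigma$, the ratio $\Phi/\sigma^2$ is smooth in $\sigma^{-4}$ and $T$. All the integrands and their temperature derivatives are therefore $O((\cos\psi)^{-1/2})$, which justifies differentiation under the integral. By Result 1, the stable wormholes correspond to the set

$$
I(T)=\{c\ge c_s(T):\ J_1\le0\}.
$$

Using (17) and $4r=4-\zeta-\delta$, we get

$$
\partial H=\frac{\sigma(1-\zeta)}{4r^2},\qquad \partial^2H=\frac{\sigma B}{8r^3},\qquad B=1+\zeta+\zeta^2-\delta(L+\zeta). \tag{24}
$$

One more differentiation yields

$$
\begin{aligned}
\dot B+(8r+3\delta)B=4r(2+\zeta)+\delta\big[&3(1+\zeta+\zeta^2)+(\eta+\zeta-3\delta)(\eta+8r+2\zeta)\\
&+L(1+2\zeta-2\delta)-\dot\eta\big].
\end{aligned} \tag{25}
$$

By (18) and $8r\delta\le16rP\le4$,

$$
(\eta+\zeta-3\delta)(\eta+8r+2\zeta)\ge(\eta-2\delta)(\eta+8r+2\zeta)\ge-\delta^2-\delta(8r+2\zeta)\ge-3\zeta^2-4 .
$$

Also $L(1+2\zeta-2\delta)\ge L\ge4$ and $\dot\eta<0$. So (25) is positive. This is equivalent to

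$$
\partial^3H+h\,\partial^2H>0,\qquad h=\frac{11-4r}{2r}, \tag{26}
$$

where $h$ decreases with $\sigma$. In particular $\partial^2H$ has at most one zero, at which it passes from negative to positive.

Suppose that $J_2=0$ at some $c\ge c_s$. Then $\partial^2H$ changes sign at some $\sigma_1>\sigma_0$, and $(h(\sigma_1)-h)\,\partial^2H\ge0$ throughout. Therefore

$$
J_3=J_3+h(\sigma_1)J_2\ge2\int_0^{\pi/2}(\partial^3H+h\,\partial^2H)\,d\psi>0 .
$$

Thus $J_2$ also has at most one zero, at which it passes from negative to positive. So $J_1$ is either strictly monotone, or strictly decreasing and then strictly increasing. Together with (22), this shows that $I(T)$ is empty or a compact interval, possibly a point. In its interior $J_1<0$, so $\Delta$ is strictly decreasing on $I(T)$.

*Dependence on temperature.* Let $\epsilon=T\mathfrak s/g=4\omega/[3(2+\omega)]$. At fixed $\sigma$ we have $T\partial_T\ln\Phi=-\epsilon$. At fixed $\Phi$, therefore, $T\partial_T\sigma=\epsilon H$. It follows that, at fixed $c$,

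$$
\begin{aligned}
T\partial_T\Delta&=2\int_0^{\pi/2}(\epsilon\,\partial H+H\,\partial\epsilon)\,d\psi,\\
T\partial_TJ_1&=2\int_0^{\pi/2}(\epsilon\,\partial^2H+H\,\partial^2\epsilon+2\,\partial\epsilon\,\partial H)\,d\psi.
\end{aligned} \tag{27}
$$

Equation (17) gives $-\partial\epsilon=\epsilon P(1+\omega)/r$. Both $\epsilon$ and $-\partial\epsilon$ are thus positive and decreasing. Differentiating again,

$$
\epsilon\,\partial^2H+H\,\partial^2\epsilon=\frac{\epsilon\sigma}{8r^3}\Big\{B+2(1+\omega)\big[\zeta+P^2(2+4\omega+\omega^2)\big]\Big\}. \tag{28}
$$

In (24) we use $\delta\eta\le2P\eta$, $8r\delta=8\omega P^2$ and $2\delta\zeta\le\zeta^2+2\zeta$. They give $B\ge1-\zeta-P^2(4+10\omega+2\omega^2)$, so (28) is positive.

Now take a stable wormhole. Then $\zeta_0\ge2P_0>1$, so $\partial H<0$ at the throat. At large $\sigma$ we have $\partial H>0$, and by (26) $\partial H$ has no interior local maximum. It therefore changes sign exactly once, at some $\sigma_2$. For any positive decreasing function $f$,

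$$
2\int_0^{\pi/2}f\,\partial H\,d\psi\le f(\sigma_2)J_1\le0 .
$$

Taking $f=\epsilon$ and $f=-\partial\epsilon$ in (27), we obtain

$$
\partial_T\Delta\big|_c<0,\qquad \partial_TJ_1\big|_c>0\qquad\text{for }c\in I(T). \tag{29}
$$

Cool a stable wormhole at fixed $c$. The condition $c\ge c_s(T)$ persists and becomes strict. By (29), $J_1$ becomes negative and cannot return to zero, while $\Delta$ increases. Hence, for $T<T'$, the set $I(T')$ lies in the interior of $I(T)$.

This nesting defines a critical temperature $T_*=\sup\{T:I(T)\ne\emptyset\}$. It also shows that the largest stable separation $\Delta_d(T)$ is strictly decreasing. Indeed, if $c'$ is the lower end of $I(T')$, then

$$
\Delta_d(T')=\Delta(c',T')<\Delta(c',T)\le\Delta_d(T).
$$

*Low temperature.* For $\bar T\le0.78$ we have $\Delta_d=\Delta(\sigma_c)$, and the slope there is strictly negative. The thin-throat branch therefore continues to $\sigma_0<\sigma_c$, with separations larger than $\Delta_d$.

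To take the limit $T\to0$, put $\sigma_0=a\sigma_c$ with any fixed $a>0$, and write

$$
\Phi^2=(1+\sigma^4)\,\frac{(4-3x)^2}{16(1-x)} .
$$

The second factor is $1-x/2+O(x^2)$. It increases with $\sigma$ and is at least $3/4$, so $\Phi^2-c^2\ge\frac34\sigma_0^4(\tau^4-1)$. By (1) and (7), $x\sim2\sigma_c^4/(a\tau)^2$ at fixed $\tau$. Dominated convergence in (6) gives

$$
\lim_{T\to0}\sigma_c\,\Delta(a\sigma_c)=2\int_1^\infty\frac{d\tau}{\sqrt{a^2(\tau^4-1)+a^{-4}(1-\tau^{-2})}}. \tag{30}
$$

At $a=1$ this equals $\int_1^\infty(u^3-1)^{-1/2}du=\sqrt\pi\,\Gamma(1/6)/[3\Gamma(2/3)]$.

The $a$-derivative of the radicand at $a=1$ is $2(1-\tau^{-2})(\tau^4+\tau^2-2)>0$. Hence (30) is strictly larger for $a$ slightly below $1$, and $\Delta_{\max}/\Delta_d$ stays away from $1$ as $T\to0$. Using $\sigma_c\sim3^{-1/4}\bar T^{2/3}$, we can now state the phase diagram.

**Result 2.** *The D3 thermal BIon has a critical temperature*

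$$
0.78<\bar T_*\le(2/3)^{3/8}<0.86
$$

*above which no wormhole is stable. Below it, there is exactly one stable wormhole for each $\Delta$ in a compact interval $[\Delta_{\min}(T),\Delta_d(T)]$ of positive length, and none for other $\Delta$. The deconfinement length $\Delta_d$ decreases strictly with $T$. For $\bar T\le0.78$ it is strictly smaller than $\Delta_{\max}$, and it is attained at the throat radius*

$$
\sigma_c=\sqrt\kappa\left[\frac{\bar T^{8/3}}{3(1-\bar T^{8/3})}\right]^{1/4}.
$$

*As $T\to0$,*

$$
\Delta_d\sim\frac{\sqrt\pi\,\Gamma(1/6)}{3^{3/4}\,\Gamma(2/3)}\,\sqrt\kappa\;\bar T^{-2/3}\simeq3.196\,\sqrt\kappa\;\bar T^{-2/3}. \tag{31}
$$

*Potential and entropy.* We define the potential $V(\Delta,T)$ as the free energy of the stable wormhole minus that of two flat branes, and put $S=-\partial V/\partial T$. From (5),

$$
V=c\Delta+G(c,T),\qquad G=2\lim_{R\to\infty}\left[\int_{\sigma_0}^R\sqrt{\Phi^2-c^2}\,d\sigma-\frac{g(0,T)R^3}{3}\right]. \tag{32}
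$$

The limit exists because $\Phi=g(0,T)\sigma^2+O(\sigma^{-2})$. Since $\partial_cG=-\Delta$, the force is $\partial V/\partial\Delta=c$. In the interior of the stable branch $\partial_c\Delta<0$, so $V$ is strictly concave. By (29), the entropic force is

$$
T\frac{\partial S}{\partial\Delta}=-T\frac{\partial c}{\partial T}\Big|_\Delta=\frac{T\,\partial_T\Delta|_c}{\partial_c\Delta}>0. \tag{33}
$$

It remains to find how $S$ depends on $T$. Freeze the profile of the wormhole at $(\Delta,T)$, and let $U(T')$ be its subtracted free energy at a nearby temperature $T'$. With $\Phi$ evaluated at $T'$ and $c_1=\Phi(\sigma_0,T')$, the Cauchy–Schwarz inequality gives

$$
\Phi\,ds\ge c_1\,dz+\sqrt{\Phi^2-c_1^2}\;|d\sigma| .
$$

Hence $U(T')\ge c_1\Delta+G(c_1,T')$. The right side is locally convex in $c_1$, and its minimum is $V(\Delta,T')$. So $U(T')\ge V(\Delta,T')$, with equality at $T'=T$. It follows that $S=-\partial_TU$ and $\partial_TS\ge-\partial_T^2U$.

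For a density $f(\sigma)$, let $[f]$ denote $\int\sigma^2f\,ds$ with the flat-brane value subtracted as in (32). We have just shown that $S=[\mathfrak s]$ and $T\partial_TS-3S\ge[T\partial_T\mathfrak s-3\mathfrak s]$. Equation (1) gives

$$
\mathfrak s=\frac{q^2t}{Tv^2},\qquad T\partial_T\mathfrak s-3\mathfrak s=\tfrac83\,\omega\,\mathfrak s. \tag{34}
$$

Each of these densities is $q^2=1+\sigma^{-4}$ times a decreasing function with a positive limit. Since $ds\ge|d\sigma|$ and $\sigma_0<1$, both satisfy

$$
[f]\ge2f(\infty)\left(\frac1{\sigma_0}-\frac{\sigma_0^3}{3}\right)>0 .
$$

Combining this with (22) and (33), and restoring units, we arrive at the last result.

**Result 3.** *For the D3 thermal BIon with $T<T_*$ and $\Delta_{\min}<\Delta<\Delta_d$,*

$$
kT_{F1}<\frac{\partial V}{\partial\Delta}<\sqrt2\,kT_{F1},\qquad \frac{\partial^2V}{\partial\Delta^2}<0,\qquad T\frac{\partial S}{\partial\Delta}>0,\qquad T\frac{\partial S}{\partial T}>3S>0 .
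$$

## IV. Summary and conclusion

We have determined the stability of the thermal BIon against general perturbations of its shape and string flux. A wormhole is stable exactly when its separation does not increase with the throat radius and its throat is no thinner than the radius (7). The first condition establishes the heuristic picture of [10] for spherical perturbations. The second removes part of the D3 thin-throat branch, at least for all $\bar T\le0.78$. In that range the pair loses stability at a smaller separation than the spherical analysis predicts.

For the stable D3 wormholes, the qualitative claims of [4] become exact inequalities. The potential rises with a slope between one and $\sqrt2$ times the tension of the strings. The entropy grows faster than $T^3$, the entropic force is repulsive, and the bound state disappears above a critical temperature that the model itself determines.

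The mechanism of deconfinement differs from the one proposed in [4]. The entropic force weakens the attraction but never reverses it. The bound state ends because it becomes unstable, and for $\bar T\le0.78$ the cause is flux clumping at the throat.

These statements concern local thermodynamic stability for the leading-order probe functional (2). At fixed $N$, string coupling, $\bar T$ and $\sigma_0/\kappa^{1/m}$, the wormhole grows with $k$ while the brane thickness does not. Any given negative mode therefore lies within the blackfold approximation for large enough $k$.

We have not included other dissolved charges, such as D-strings; they could not remove the negative modes found here. Nor have we computed growth rates, tunnelling rates or the end state of the instability. The value of $\bar T_*$ is bounded but not evaluated, and the bounds agree with the disappearance of the thin-throat branch near $\bar T\simeq0.8$ seen in [10]. The results are properties of the brane model and are not predictions for QCD.
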